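\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Non-split sums]{A short proof of the Templier--Tsimerman estimate for non-split sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Templier and Tsimerman estimated the sums $\sum_n a_\pi(n^2+d)W(\frac{n^2+d}{Y})$, for a cuspidal representation $\pi$ of $\GL_2$, uniformly in $d$ and $Y$. We give a simpler proof with the same error term and in the same generality. Their analysis of Whittaker functions of growing weight is replaced by one integration by parts, which covers the whole spectrum at once. The vanishing of the main term is proved without $L$-functions. When $\pi$ is dihedral for the field $\Q(\sqrt{-d})$ the original main term needs a correction, which we supply and justify by two examples.
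\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Hecke eigenvalues usually cancel when they are summed over the values of a quadratic polynomial. Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over $\Q$, of conductor $N$ and with central character of finite order. Write $L(s,\pi)=\sum_{l\ge1}a_\pi(l)l^{-s}$ and put $a_\pi(l)=0$ for $l\le0$. Let $W$ be smooth and compactly supported in $(1,2)$, with $W^{(i)}\ll_i1$. We are concerned with
\[
S(d,Y)=\sum_{n\ge0}a_\pi(n^2+d)\,W\Bigl(\frac{n^2+d}{Y}\Bigr).
\]
The main theorem of Templier and Tsimerman~\cite[Theorem 1]{TT} states that for $d\ne0$ and $Y\gg|d|$,
\begin{equation}\label{eq:TT}
S(d,Y)=I(W)M_{\pi,d}\sqrt Y+O\Bigl(Y^{1/4+\epsilon}|d|^{\delta}\bigl(Y/|d|\bigr)^{\theta/2}\Bigr),
\end{equation}
where $M_{\pi,d}=0$ unless $\pi$ is dihedral and $d>0$. The exponents $\theta$ and $\delta$ are recalled in \S\ref{sec:exponents}. We take $I(W)=\int_0^\infty W(u)u^{-1/2}\,du$.

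Let $\chi_t$ be the primitive Dirichlet character attached to $\Q(\sqrt t)$. Call the pair $(\pi,d)$ \emph{exceptional} if $-d$ is not a square and $\pi\simeq\pi\otimes\chi_{-d}$. This means that $\pi$ is dihedral for the particular field $\Q(\sqrt{-d})$.

\begin{theorem}\label{th:main}
For all $\epsilon>0$, all integers $d\neq0$ and all $Y\gg|d|$,
\begin{equation}\label{eq:main}
S(d,Y)=\sqrt Y\,\Phi_d\bigl(\sqrt{|d|/Y}\bigr)+O_{\pi,\epsilon}\Bigl(Y^{1/4+\epsilon}|d|^{\delta}\bigl(Y/|d|\bigr)^{\theta/2}\Bigr).
\end{equation}
The function $\Phi_d$ is given by~\eqref{eq:Phi}. It is linear in $W$, independent of $Y$, and has the following properties.
\begin{enumerate}[\rm(i)]
\item $\Phi_d$ and $\Phi_d'$ are bounded on bounded intervals, uniformly in $d$.
\item $\Phi_d(0)=I(W)M_{\pi,d}$, where $M_{\pi,d}$ depends only on $\pi$ and $d$.
\item $\Phi_d$ vanishes identically unless $(\pi,d)$ is exceptional. It also vanishes if $\pi$ is holomorphic and $d<0$.
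\end{enumerate}
\end{theorem}

By (i) and (ii) the main term is $I(W)M_{\pi,d}\sqrt Y+O(\sqrt{|d|})$. Hence:

\begin{corollary}
If $(\pi,d)$ is not exceptional, in particular if $\pi$ is not dihedral, then~\eqref{eq:TT} holds with $M_{\pi,d}=0$ for all $Y\gg|d|$. If $(\pi,d)$ is exceptional, then~\eqref{eq:TT} holds in the same range with an extra term $O(\sqrt{|d|})$, which can be dropped for $Y\ge d^2$.
\end{corollary}

\begin{remarks}
(i) Theorem~\ref{th:main} differs from the statement in~\cite{TT} only for exceptional pairs, and for these that statement is false in general. We show in \S\ref{sec:examples} that $\Phi_d$ cannot be replaced by the constant $\Phi_d(0)$, and that $M_{\pi,d}$ can be non-zero for $d<0$.

(ii) Throughout, implied constants may depend on $\pi$, on $\epsilon$, on the constant in $Y\gg|d|$, and on the bounds for finitely many derivatives of $W$.
\end{remarks}

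\subsection{The exponents \texorpdfstring{$\theta$ and $\delta$}{theta and delta}}\label{sec:exponents}
As in~\cite{TT}, these are parameters of the theorem, which holds for any values with the two properties below.

The number $0\le\theta<1/2$ is such that the Laplace eigenvalues $\frac14+r^2$ of Maass cusp forms on congruence groups satisfy $|\Im r|\le\theta$. One may take $\theta=7/64$ by~\cite{KS}.

The number $\delta\ge0$ bounds Fourier coefficients in half-integer weight. Let $f$ be a form on $\Gamma_1(4N)$ with the theta multiplier, of weight $\kappa$ and eigenvalue $\frac14-\nu^2$. Write the $d$-th term of its Fourier expansion as
\[
\rho(d)\,W_{\sgn(d)\kappa/2,\nu}(4\pi|d|y)\,e(dx).
\]
The requirement is that, for some constant $A$,
\begin{equation}\label{eq:delta}
\rho(d)\ll_{N,\epsilon}(1+|\nu|)^A\,|d|^{\delta-1/2+\epsilon}\times
\begin{cases}e^{\pi|\nu|/2}&\text{in case (a),}\\ \Gamma(\kappa)^{-1/2}&\text{in case (b).}\end{cases}
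\end{equation}
In case (a), $\kappa=\frac12$ and $f$ is a unitary Eisenstein series or a non-holomorphic Maass cusp form of norm one. In case (b), $\kappa\ge\frac32$ and $y^{-\kappa/2}f$ is a holomorphic cusp form of norm one, orthogonal to the theta series in one variable.

This is the input of~\cite[\S1.3, \S3.10]{TT}. We have written out the Eisenstein case and the dependence on the holomorphic weight, which are used there implicitly. Bounds with $\delta<1/4$ go back to Iwaniec~\cite{Iw} and Duke~\cite{Du}. The value quoted in~\cite{TT} is $\frac14-\frac1{16}(1-2\theta)$, from~\cite{BHM}; see~\cite[\S1.2]{Ne2} for the later value $\frac16$. For Eisenstein series the question is one about Dirichlet $L$-functions, for which see~\cite{PY}. We prove no new bound of this kind. The estimate~\eqref{eq:main} for a given $d$ uses~\eqref{eq:delta} only for that $d$.

\subsection{Previous works}
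Hooley~\cite{Ho} obtained a power saving for the divisor function along $n^2+d$. Sarnak~\cite{Sa} connected that sum with the spectrum in half-integer weight by multiplying by a theta series. Cusp forms were treated by Blomer~\cite{Bl} for fixed $d$, and by Templier~\cite{Te} for $Y$ near $d$. The proof of~\eqref{eq:TT} in~\cite{TT} combines Sarnak's idea with the method of Blomer and Harcos~\cite{BH}, in which the weight $W$ is built into a vector of $\pi$.

The later treatments known to us either follow that proof~\cite{VO}, or use Poincar\'e series and triple product estimates and do not seek the same uniformity in $d$ \cite{HL,KLW}. Kuan, Lowry-Duda and Walker~\cite[\S4.1.1]{KLW} point out, crediting also Watkins, that~\cite{TT} overlooks the cuspidal theta series of weight $\frac12$. They conjecture that these contribute only for dihedral forms. For newforms this is contained in Theorem~\ref{th:main}(iii).

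\subsection{Method of proof}
We keep the starting point of~\cite{TT}: the sum is a Fourier coefficient of $\phi\overline\vartheta$, where $\phi$ is a vector in $\pi$ and $\vartheta$ is Jacobi's theta series, and this product is expanded spectrally. Forms of all weights $k$ occur. The main difficulty is to carry~\eqref{eq:delta} over to all of them with a polynomial loss.

In~\cite[\S3.10, \S7]{TT} this is done through Mellin--Barnes integrals and uniform estimates for ratios of Gamma functions, separately for the principal, complementary and discrete series. We instead compare the $d$-th Fourier coefficients $w_k(y)$ of neighbouring weights. The Maass operators give
\[
y\,(w_k\overline{w_{k+2}})'=w_k\overline{w_{k+2}}+c_k\bigl(|w_{k+2}|^2-|w_k|^2\bigr),
\]
where $c_k$ grows at least linearly with the number of steps taken. On integrating, one finds that a weighted $L^2$ norm of $w_k$ changes by a factor at most $1+1/c_k$ at each step. The only Whittaker functions left to estimate are $W_{\pm1/4,\nu}$.

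Two other ingredients of~\cite{TT} are dispensed with. The vector $\phi$ is written as a convolution, so neither the theory of the Kirillov model nor estimates in the cusps are needed. Shimura's integral and the symmetric square $L$-function are replaced by a direct computation with a product of two theta series.

Some of these steps have antecedents. For a single representation, polynomial comparability of norms on $K$-types is a form of the Casselman--Wallach theorem, see~\cite{BK}. Our treatment of $W_{\pm1/4,\nu}$ follows that of Bruggeman and Motohashi~\cite{BM} in integral weight. The convolution is the usual device behind the Kirillov model. The vanishing of Hecke operators at inert primes on binary theta series is classical, and the Poisson summation in the split case is Nelson's argument~\cite{Ne1}.

\subsection{Structure of the article}
Sections~\ref{sec:gl2} and~\ref{sec:half} construct $\phi$, recall the standard facts that we use, and state the key bound, Proposition~\ref{prop:key}. Theorem~\ref{th:main} is deduced in \S\ref{sec:proof}, and the proposition is proved in \S\ref{sec:whittaker}. The examples in \S\ref{sec:examples} are not part of the proof. No result of~\cite{TT} is used.

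\section{Background on \texorpdfstring{$\GL_2$}{GL(2)}-automorphic forms}\label{sec:gl2}

\subsection{Notation}
Put $z=x+iy$ and
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\ba(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\bk(\varphi)=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix}.
\]
A function $F$ has weight $k$ if $F(g\bk(\varphi))=e^{ik\varphi}F(g)$. It is then identified with the function $F(\bn(x)\ba(y))$ of $z$. A \emph{derivative} of $F$ is its image under a left-invariant differential operator. Fourier coefficients are written
\[
F_l(y)=\int_0^1F(\bn(x)\ba(y))\,e(-lx)\,dx .
\]
On functions with nebentypus $\chi$, the Hecke operator at a prime $p$ not dividing the level satisfies
\begin{equation}\label{eq:hecke}
(T_pF)_l(y)=p^{1/2}F_{lp}(y/p)+\chi(p)p^{-1/2}F_{l/p}(py),
\end{equation}
where $F_{l/p}=0$ if $p\nmid l$. It commutes with right translations, and its adjoint is $\overline{\chi(p)}T_p$.

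\subsection{Choice of vector}
Let $f_\pi$ be the newform of $\pi$, viewed on $\Gamma_1(N)\backslash\SL_2(\R)$. It is cuspidal, its derivatives are bounded, and
\[
f_\pi(\bn(x)\ba(y))=\sqrt y\sum_{l\ne0}a_\pi(|l|)\,w(ly)\,e(lx).
\]
For $y>0$ the function $\sqrt y\,w(y)$ is a non-zero multiple of a classical Whittaker function. So we may fix $b>0$ such that $w(y)\neq0$ for $y\ge b$.

\begin{lemma}\label{lem:vector}
The closed span of the right translates of $f_\pi$ contains a smooth function $\phi$, each of whose derivatives is $O(1)$, such that
\begin{equation}\label{eq:phi}
\phi(\bn(x)\ba(y))=\sqrt y\sum_{l\ge1}a_\pi(l)\,W(ly)\,e^{2\pi ly}\,e(lx).
\end{equation}
\end{lemma}

\begin{proof}
Define a Schwartz function $\eta$, and then $\phi$, by
\[
\int_\R\eta(u)e(uv)\,du=\frac{W(v)e^{2\pi v}}{\sqrt b\,w(bv)},\qquad
\phi(g)=\int_\R\eta(u)f_\pi(g\bn(u)\ba(b))\,du,
\]
the quotient being zero for $v\notin(1,2)$. Formula~\eqref{eq:phi} follows from $\bn(x)\ba(y)\bn(u)\ba(b)=\bn(x+uy)\ba(by)$. A derivative of $g\mapsto f_\pi(g\bn(u)\ba(b))$ is a combination of translated derivatives of $f_\pi$, with coefficients polynomial in $u$. This gives the bounds.
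\end{proof}

In particular $\phi$ is cuspidal, has the same nebentypus as $f_\pi$, and satisfies $T_p\phi=a_\pi(p)\phi$ for $p\nmid N$. If $\pi$ is holomorphic, only positive weights occur in $\phi$.

\section{Background on forms of half-integer weight}\label{sec:half}

\subsection{The metaplectic group and the Maass operators}
Let $G$ be the double cover of $\SL_2(\R)$, with coordinates $\bn(x)\ba(y)\bk(\varphi)$ and $\varphi$ taken modulo $4\pi$. The theta multiplier embeds $\Gamma=\Gamma_1(4N)$ in $G$, so that the function of weight $\frac12$
\[
\vartheta(z)=y^{1/4}\sum_{n\in\Z}e(n^2z)
\]
is $\Gamma$-invariant. Let $\mathcal H\subset L^2(\Gamma\backslash G)$ be the closed span of the functions with weight in $\frac12+\Z$. It contains $\vartheta$ and all its derivatives.

The left-invariant vector fields $R$ and $L=\overline R$ raise and lower the weight by $2$. In weight $k$ they are
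\begin{equation}\label{eq:RL}
R=y\partial_y+iy\partial_x+\tfrac k2,\qquad L=y\partial_y-iy\partial_x-\tfrac k2 .
\end{equation}
We have $R^*=-L$ and $L\vartheta=0$.

\subsection{Spectral decomposition}\label{sec:spectral}
By a \emph{ladder} we mean a sequence $\tau=(f_k)$ of automorphic forms on $\Gamma\backslash G$, with weights $k$ in a progression of difference $2$, such that
\begin{equation}\label{eq:ladder}
Rf_k=c_kf_{k+2},\qquad Lf_{k+2}=-c_kf_k,\qquad c_k=\sqrt{\tfrac14(k+1)^2-\nu^2}.
\end{equation}
The spectral theorem~\cite{Ro} decomposes $\mathcal H$ into ladders of two kinds. Each is generated by one member $f_\kappa$, its \emph{base}.
\begin{enumerate}[(a)]
\item \emph{Two-sided ladders.} Here $\kappa=\pm\frac12$ and $k\in\kappa+2\Z$. The base is a Maass cusp form of norm one with $\nu\in i\R\cup(0,\frac14)$, or an Eisenstein series $E_{\mathfrak a}(\cdot,\frac12+\nu)$ with $\nu\in i\R$.
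\item \emph{One-sided ladders.} Here $\kappa\ge\frac12$ and $k=\kappa,\kappa+2,\dots$, and $y^{-\kappa/2}f_\kappa$ is a holomorphic form of norm one. Or else the base is the complex conjugate of such a form, $\kappa\le-\frac12$ and $k=\kappa,\kappa-2,\dots$. In both cases $\nu=(|\kappa|-1)/2$, and terms beyond the base are read as zero.
\end{enumerate}
The Shimura lift of a cusp form in (a) is a cusp form of integral weight with parameter $2\nu$ (\cite{Wa,Sa}; see also~\cite[\S2.2]{HL}). Therefore
\begin{equation}\label{eq:gap}
0\le\Re\nu\le\theta/2\quad\text{for two-sided ladders.}
\end{equation}

The expansion of $F\in\mathcal H$ is
\begin{equation}\label{eq:expansion}
F=\int\sum_k\widehat F(\tau,k)f_k\,d\tau,\qquad \|F\|_2^2=\int\sum_k|\widehat F(\tau,k)|^2\,d\tau .
\end{equation}
On the square-integrable ladders $d\tau$ is counting measure and $\widehat F(\tau,k)=\langle F,f_k\rangle$. On each of the finitely many Eisenstein families $d\tau$ is a multiple of Lebesgue measure in $\nu$. By Weyl's law and the dimension formula, the ladders with $|\nu|\le T$ have measure $O(1+T^2)$.

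Suppose that each derivative of $F$ has $L^2$ norm $O(1)$. The elliptic operator $-RL-LR-\partial_\varphi^2$ multiplies $f_k$ by
\[
c_k^2+c_{k-2}^2+k^2\asymp(1+|\nu|+|k|)^2 .
\]
Apply its powers to~\eqref{eq:expansion}. Sobolev's lemma shows that the expansion converges locally uniformly, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:decay}
\int\sum_k(1+|\nu|+|k|)^B\,|\widehat F(\tau,k)|\,d\tau\ll_B1\qquad\text{for every }B.
\end{equation}

\subsection{Theta series}\label{sec:theta}
Let $t\ge1$ be square-free, $s\ge1$, $j\in\{0,1\}$, and let $\psi$ be a Dirichlet character with $\psi(-1)=(-1)^j$. Then
\[
\sum_{m\in\Z}\psi(m)m^je(ts^2m^2z)
\]
is a modular form of weight $j+\frac12$ and nebentypus $\psi\chi_t\chi_{-1}^j$ \cite[\S2]{Sh}. For large $p$ its $T_{p^2}$-eigenvalue is a positive multiple of $\psi(p)$. So series with different $t$ differ in nebentypus or in Hecke eigenvalues, and are orthogonal. By Serre and Stark~\cite{SS}, those with $j=0$ span all holomorphic forms of weight $\frac12$.

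For each $t$ and $j$, consider the $\Gamma$-invariant combinations of these series, and choose an orthonormal basis of forms having a nebentypus. We include these forms and their conjugates among the bases in (b). The resulting ladders are the \emph{theta ladders}, of \emph{index} $t$ and $-t$ respectively. They are finite in number. Every other one-sided ladder has $|\kappa|\ge\frac32$ and a cuspidal base orthogonal to the theta series.

Let $h_0,h_1,\dots$ be the Hermite functions, normalized in $L^2(\R)$. Recall that $h_i$ has the parity of $i$, that $|h_i|\le1$, and that $|h_i'|\le2\sqrt{i+1}$. The members of a theta ladder of index $t$, of either sign, are
\begin{equation}\label{eq:hermite}
f_k(z)=\varepsilon_k\,y^{1/4}\sum_{m\in\Z}\beta(m)\,h_{|k|-1/2}\bigl(m\sqrt{4\pi|t|y}\bigr)\,e(tm^2x),
\end{equation}
with signs $\varepsilon_k=\pm1$. Here $\beta=\beta_\tau$ is periodic, $\beta(-m)=(-1)^j\beta(m)$, and $\beta(pm)=\psi(p)\beta(m)$ for all large primes $p$. (For $t<0$ we have renamed $\overline\psi$ as $\psi$.) For the base, \eqref{eq:hermite} holds by definition. For $t>0$ and $k=i+\frac12$, the operator $R$ replaces $h_i(\xi)$ by
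\[
\tfrac12\bigl(\xi h_i'+(i+1-\xi^2)h_i\bigr)=-\tfrac12\sqrt{(i+1)(i+2)}\,h_{i+2}=-c_kh_{i+2}.
\]
So~\eqref{eq:hermite} follows by induction, and for $t<0$ by conjugation. Finally, since $\vartheta^2$ has nebentypus $\chi_{-1}$, the product $\vartheta f_k$ has integral weight $k+\frac12$ and nebentypus $\psi\chi_{-t}$.

\subsection{The rest of the spectrum}
The following bound is proved in \S\ref{sec:whittaker}.

\begin{proposition}\label{prop:key}
Fix $0<\sigma<(1-\theta)/2$. There is a constant $B$ such that for every ladder other than a theta ladder, all $k$, all $d\ne0$ and all $y>0$,
\[
(f_k)_d(y)\ll_{\sigma,\epsilon}(1+|\nu|+|k|)^B\,|d|^{\delta-1/2+\epsilon}\,(|d|y)^\sigma .
\]
\end{proposition}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{The sum as a Fourier coefficient}
Let $F=\phi\overline\vartheta$. This function does not depend on $d$ or $Y$. The derivatives of $\phi$ are bounded and those of $\vartheta$ are square-integrable, so $F$ satisfies~\eqref{eq:decay}. By~\eqref{eq:phi},
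\begin{equation}\label{eq:Fd}
F_d(y)=y^{3/4}e^{2\pi dy}\sum_{n\in\Z}a_\pi(n^2+d)\,W\bigl((n^2+d)y\bigr).
\end{equation}
Take $y=1/Y$. The term $n=0$ of the sum is $O(Y^{1/4})$, because $a_\pi(l)\ll l^{7/64+\epsilon}$ \cite{KS}. Hence
\begin{equation}\label{eq:SF}
S(d,Y)=\tfrac12Y^{3/4}e^{-2\pi d/Y}F_d(1/Y)+O(Y^{1/4}).
\end{equation}
The exponential is bounded since $Y\gg|d|$. We now insert the expansion~\eqref{eq:expansion}.

\subsection{The error term}
Apply Proposition~\ref{prop:key} with $\sigma=(1-\theta)/2-\epsilon$, for small $\epsilon$, and then~\eqref{eq:decay}. The ladders other than theta ladders contribute to~\eqref{eq:SF} at most a constant times
\[
Y^{3/4}|d|^{\delta-1/2+\epsilon}\bigl(|d|/Y\bigr)^{\sigma}=Y^{1/4+\epsilon}|d|^\delta\bigl(Y/|d|\bigr)^{\theta/2}.
\]

\subsection{The main term}
Write $d=tm^2$ with $t$ square-free and $m\ge1$. By~\eqref{eq:hermite}, the theta ladders contribute exactly $\sqrt Y\,\Phi_d(\sqrt{|d|/Y})$, where
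\begin{equation}\label{eq:Phi}
\Phi_d(\xi)=e^{-2\pi\sgn(d)\xi^2}\sum_{\tau\text{ of index }t}\beta_\tau(m)\sum_k\varepsilon_k\langle\phi,\vartheta f_k\rangle\,h_{|k|-1/2}\bigl(\sqrt{4\pi}\,\xi\bigr).
\end{equation}
This proves~\eqref{eq:main}. Property (i) follows from~\eqref{eq:decay} and the bounds for $h_i$ and $h_i'$.

For (ii), fix $d$ and put $\Lambda(W)=\Phi_d(0)$. This is a distribution on $(1,2)$, and~\eqref{eq:main} shows that
\[
\Lambda(W)=\lim_{Y\to\infty}Y^{-1/2}S(d,Y).
\]
Rescaling $Y$ gives $\Lambda(V(\cdot/c))=\sqrt c\,\Lambda(V)$ for any test function $V$ and all $c$ near $1$. Differentiating at $c=1$ gives $\Lambda(uV'+\frac12V)=0$. If $I(W)=0$, then $W=uV'+\frac12V$ for the test function
\[
V(u)=u^{-1/2}\int_0^uW(v)v^{-1/2}\,dv.
\]
Thus $\Lambda$ vanishes on the kernel of $I$, and so is a multiple of $I$.

\subsection{Vanishing of the main term}
Let $f_k$ belong to a theta ladder of index $t$, and put $P=\vartheta f_k$. This function and its derivatives are integrable. If $t<0$ its weight is at most $0$, so $\langle\phi,P\rangle=0$ for holomorphic $\pi$. The rest of (iii) is the next lemma.

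\begin{lemma}
If $\langle\phi,P\rangle\ne0$, then $t\ne-1$ and $\pi\simeq\pi\otimes\chi_{-t}$.
\end{lemma}

\begin{proof}
Suppose first that $t\ne-1$. The nebentypus $\chi$ of $\phi$ must equal that of $P$, which is $\psi\chi_{-t}$. By~\eqref{eq:hermite} there is a Schwartz function $H$ such that
\[
P_l(y)=\sqrt y\sum_{n^2+tm^2=l}\beta(m)\,H(n\sqrt y,m\sqrt y).
\]
Let $p$ be a large prime with $\chi_{-t}(p)=-1$. If $p$ divides $n^2+tm^2$, it divides both $n$ and $m$. Hence $P_{lp}(y/p)=\psi(p)p^{-1}P_{l/p}(py)$. Since $\chi(p)=-\psi(p)$, formula~\eqref{eq:hecke} gives $T_pP=0$. Therefore
\[
a_\pi(p)\langle\phi,P\rangle=\chi(p)\langle\phi,T_pP\rangle=0,
\]
and $a_\pi(p)=0$. So $\pi$ and $\pi\otimes\chi_{-t}$ agree at almost all primes. They are isomorphic by strong multiplicity one.

Now let $t=-1$. We must show that $\langle\phi,P\rangle=0$. Since $L\vartheta=0$, the function $P$ is a multiple of $L^r(\vartheta f_\kappa)$ for some $r\ge0$. Since $R^r\phi$ is bounded and cuspidal, it suffices to show that $\vartheta f_\kappa$ is orthogonal to all bounded cuspidal functions. Up to a constant factor, $\vartheta f_\kappa$ is
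\[
y^{(1+j)/2}\sum_{c,m\in\Z}\beta(m)\,m^j\,e\bigl((m+c)^2z-m^2\bar z\bigr).
\]
Let $q$ be a period of $\beta$ and write $\beta(m)=\sum_{l\in q^{-1}\Z/\Z}\widehat\beta(l)e(lm)$. Poisson summation in $m$ turns the last expression into
\[
\frac12\sum_{c\in\Z}\ \sum_{l\in q^{-1}\Z}\widehat\beta(l)\,e(-cl/2)\Bigl(\frac{i(2cz+l)}{4\sqrt y}\Bigr)^{j}\exp\Bigl(-\frac{\pi|2cz+l|^2}{4y}\Bigr).
\]
Put $v=(2c,l)$. As a function of weight $-j$ on $\SL_2(\R)$, this has the form
\[
\sum_{v\in q^{-1}\Z^2}\alpha(v)\Psi(vg),\qquad \Psi(v_1,v_2)=(v_2+iv_1)^je^{-\pi(v_1^2+v_2^2)/4}.
\]
The coefficient $\alpha$ is periodic, hence invariant under some principal congruence subgroup $\Gamma'\subset\Gamma$. The majorant $\sum_v|\Psi(vg)|$ is integrable, being $O(\sqrt y)$ on the standard fundamental domain for $\SL_2(\Z)$. We may therefore pair each $\Gamma'$-orbit of vectors $v$ separately with a bounded cuspidal function. The vector $v=0$ gives a constant, which contributes zero. For $v\ne0$, the function $\Psi(vg)$ is left-invariant under the rational unipotent group fixing $v$. The integral then unfolds to an integral of a constant term, and vanishes as well.
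\end{proof}

This proves Theorem~\ref{th:main}, given Proposition~\ref{prop:key}.

\section{Bounds for Whittaker functions}\label{sec:whittaker}

We now prove Proposition~\ref{prop:key}. Fix a ladder that is not a theta ladder, and an integer $d\ne0$. Put
\[
w_k(y)=(f_k)_d(y),\qquad u=4\pi|d|y,\qquad \|w\|^2=\int_0^\infty|w(y)|^2\,u^{-2\sigma}\,\frac{dy}y .
\]
By~\eqref{eq:RL} and~\eqref{eq:ladder},
\begin{equation}\label{eq:system}
\begin{aligned}
yw_k'+(\tfrac k2-2\pi dy)\,w_k&=c_kw_{k+2},\\
yw_{k+2}'-(\tfrac k2+1-2\pi dy)\,w_{k+2}&=-c_kw_k .
\end{aligned}
\end{equation}
In a two-sided ladder, $w_k$ is a multiple of $W_{\sgn(d)k/2,\nu}(u)$. This decays exponentially at infinity and is $O(u^{1/2-\Re\nu}|\log u|)$ at zero. In a one-sided ladder, $w_k$ is a polynomial times $u^{|\kappa|/2}e^{-u/2}$. We need these facts only qualitatively. With~\eqref{eq:gap}, they show that each $\|w_k\|$ is finite and that $u^{-\sigma}w_k$ tends to zero at both ends.

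\subsection{Changing the weight}

\begin{lemma}\label{lem:step}
We have $\|w_k\|\le(1+|k|)^C\|w_\kappa\|$, with $C=4/\sqrt{1-4\theta^2}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:system},
\[
y\,(w_k\overline{w_{k+2}})'=w_k\overline{w_{k+2}}+c_k\bigl(|w_{k+2}|^2-|w_k|^2\bigr).
\]
Integrate against $u^{-2\sigma}dy/y$, by parts on the left. This gives
\[
c_k\bigl(\|w_{k+2}\|^2-\|w_k\|^2\bigr)=(2\sigma-1)\int_0^\infty w_k\overline{w_{k+2}}\,u^{-2\sigma}\,\frac{dy}y .
\]
The right side is at most $\|w_k\|\,\|w_{k+2}\|$ in absolute value. So the larger of these two norms is at most $1+1/c_k$ times the smaller.

Suppose that the step between $k$ and $k+2$ is the $i$-th one away from the base. In a one-sided ladder, $c_k^2=i(i+|\kappa|-1)\ge i^2$. In a two-sided ladder $|k+1|\ge i/2$, and~\eqref{eq:gap} gives $c_k^2\ge(\frac14-\theta^2)(k+1)^2$. In both cases $c_k\ge i/C$. The total factor after $n$ steps is therefore at most
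\[
\prod_{i=1}^n\Bigl(1+\frac Ci\Bigr)\le\prod_{i=1}^n\Bigl(1+\frac1i\Bigr)^C=(n+1)^C .
\]
The weight $k$ is reached after $n=|k-\kappa|/2\le|k|$ steps.
\end{proof}

\subsection{The base}

\begin{lemma}\label{lem:base}
We have $\|w_\kappa\|\ll(1+|\nu|)^{A+2}|d|^{\delta-1/2+\epsilon}$.
\end{lemma}

\begin{proof}
By conjugation we may assume that $\kappa>0$. In a one-sided ladder, $w_\kappa=0$ for $d<0$ and $w_\kappa=\rho(d)u^{\kappa/2}e^{-u/2}$ for $d>0$. In the latter case
\[
\|w_\kappa\|^2=|\rho(d)|^2\,\Gamma(\kappa-2\sigma)\ll|\rho(d)|^2\,\Gamma(\kappa),
\]
and~\eqref{eq:delta} applies.

In a two-sided ladder, $w_\kappa=\rho(d)W_{\mu,\nu}(u)$ with $\mu=\pm\frac14$. Let $v(x)=(1+x^2)^{-1/2-\nu}e^{2i\mu\arctan x}$. The classical formula~\cite[3.384.9]{GR} reads
\[
W_{\mu,\nu}(u)=\frac1\pi\,\Gamma(\tfrac12+\mu+\nu)\Bigl(\frac u4\Bigr)^{1/2-\nu}\int_\R v(x)e^{-iux/2}\,dx .
\]
For $\Re\nu=0$ the integral is improper, and the formula persists by continuity after one integration by parts. We have
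\[
v(x)\ll(1+|x|)^{-1},\qquad v'(x)\ll(1+|\nu|)(1+|x|)^{-2}.
\]
Estimate trivially on $|x|\le1/u$ and integrate by parts on $|x|>1/u$. The integral is then $O\bigl((1+|\nu|)\log(1+1/u)\bigr)$. By Stirling's formula,
\[
W_{\mu,\nu}(u)\ll(1+|\nu|)^2e^{-\pi|\nu|/2}\,u^{1/2-\Re\nu}\log(1+1/u).
\]
The norm of $u^{1/2-\Re\nu}\log(1+1/u)$ is $O_\sigma(1)$, because
\[
0<1-\theta-2\sigma\le1-2\Re\nu-2\sigma\le1 .
\]
Again~\eqref{eq:delta} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
Since $R+L=2y\partial_y$, we have $2yw_k'=c_kw_{k+2}-c_{k-2}w_{k-2}$. Both coefficients are $O(1+|\nu|+|k|)$. The two lemmas therefore give
\[
\|w_k\|+\|yw_k'\|\ll(1+|\nu|+|k|)^{A+C+3}\,|d|^{\delta-1/2+\epsilon}.
\]
Integrating the derivative of $|u^{-\sigma}w_k|^2$ from $0$ to $y$, we obtain
\[
|u^{-\sigma}w_k(y)|^2\le2\|w_k\|\bigl(\|yw_k'\|+\sigma\|w_k\|\bigr).
\]
The proposition follows with $B=A+C+3$. \qed

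\section{Two dihedral examples}\label{sec:examples}

We show that both changes to the statement in~\cite{TT} are necessary. Take $W\ge0$ and $W\neq0$, and let $\delta<1/4$, as is the value quoted there.

\subsection{The function \texorpdfstring{$\Phi_d$}{Phi} cannot be replaced by a constant}
Let $\pi$ correspond to the CM newform of weight $2$ and level $64$,
\[
\sum_{l\ge1}a_\pi(l)\sqrt l\,e(lz)=\sum_{m\ge1}\ \sum_{n\in2\Z}\chi_{-1}(m)\,m\,e\bigl((m^2+n^2)z\bigr).
\]
All weights in $\phi$ are even. So for $d>0$ only odd Hermite functions occur in~\eqref{eq:Phi}, and $M_{\pi,d}=0$. Letting $Y\to\infty$ shows that no other constant could serve in~\eqref{eq:TT}.

On the other hand $a_\pi(l)=0$ for even $l$, so
\[
\sum_{l\ge1}a_\pi(l)^2\sqrt l\,W(l/Y)=\sum_{1\le m\le\sqrt{2Y}}\chi_{-1}(m)\,m\,\bigl(2S(m^2,Y)+O(Y^{1/4})\bigr).
\]
The left side is $\asymp Y^{3/2}$ by the Rankin--Selberg method. Hence for each large $Y$ there is some $d=m^2\le2Y$ with $|S(d,Y)|\gg\sqrt Y$. The error term in~\eqref{eq:TT} is $o(\sqrt Y)$. Thus~\eqref{eq:TT} fails in the range $Y\ge d/2$.

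\subsection{A main term with \texorpdfstring{$d<0$}{d<0}}
For any $\pi$ we may take $d=0$ in~\eqref{eq:Fd} and~\eqref{eq:expansion}. Cusp forms contribute nothing. The constant terms of unitary Eisenstein series are $O(\sqrt y)$ uniformly, since the scattering matrix is unitary. Let $q$ be a common period of the functions $\beta_\tau$. Then~\eqref{eq:hermite} and~\eqref{eq:Phi} give
\[
2\sum_{n\ge1}a_\pi(n^2)W(n^2/Y)=\sqrt Y\sum_t\Phi_{tq^2}(0)+O(Y^{1/4}),
\]
where $t$ runs over the indices of the theta ladders. A Mellin transform in $Y$ yields
\begin{equation}\label{eq:residue}
\sum_tM_{\pi,tq^2}=\Res_{s=1}\sum_{n\ge1}\frac{a_\pi(n^2)}{n^s}.
\end{equation}

Now let $\pi$ be Maass's cusp form~\cite{Ma} attached to the Hecke character
\[
\omega((\alpha))=|\alpha/\alpha'|^{\pi i/\log(1+\sqrt2)}
\]
of $\Q(\sqrt2)$. Apart from the Euler factor at $2$, the series in~\eqref{eq:residue} equals $\zeta(s)L(s,\omega^2)/\zeta(2s)$. It has a pole at $s=1$, because $L(1,\omega^2)\ne0$. So $M_{\pi,tq^2}\ne0$ for some $t$. A form that is dihedral for an imaginary quadratic field is holomorphic, and this one is not. By Theorem~\ref{th:main}(iii), $t$ must be negative.

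\end{document}
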